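# A Short Proof of Zero Variance for Non-Equilibrium Importance Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-equilibrium importance sampling (NEIS) estimates a normalization constant by averaging along the flowlines of a velocity field. Cao and Vanden-Eijnden proved that, on the torus, the estimator has zero variance when the field is the gradient of a Morse function solving a certain Poisson equation. Their proof determines the limit of almost every flowline and the decay rate of the Jacobian along it. Here we replace that analysis by one change of variables. The complete proof uses only this substitution, Tonelli's theorem, and the fundamental theorem of calculus. The method also removes the Morse assumption, shortens the construction of the associated transport map, and extends to bounded domains and, under a decay condition, to Euclidean space.

## 1. Introduction

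Let $U_1$ be a potential on a $d$-dimensional domain $\Omega$, and consider the problem of computing

$$\mathcal Z_1=\int_\Omega e^{-U_1(x)}\,dx .$$

Ordinary importance sampling averages $e^{-U_1}/\rho_0$ over samples from a base density $\rho_0$. Its variance is large when $\rho_0$ is far from the target $\rho_1=e^{-U_1}/\mathcal Z_1$. The NEIS method of Rotskoff and Vanden-Eijnden [8] uses instead the whole flowline of a velocity field $\boldsymbol b$ through each sample.

The main theorem of Cao and Vanden-Eijnden [2, Proposition 3.1] says that one flowline can suffice. On the torus, if $\nabla\cdot(\mathcal D\nabla V)=\rho_1-\rho_0$ for a positive weight $\mathcal D$ and $V$ is a Morse function, then NEIS with $\boldsymbol b=\nabla V$ returns $\mathcal Z_1$ almost surely. Our **main contributions** are:

- We prove this theorem, for every weight $\mathcal D$, without studying where flowlines converge (Proposition 3.1). The entire proof is the two steps of Appendix A.1.
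- We show that the finite-time estimators converge almost surely to $\mathcal Z_1$ whether or not $V$ is Morse (Proposition 3.2).
- We obtain the transport map of [2, Proposition 3.2] from an equation on a bounded time interval, which makes its smoothness immediate (Proposition 3.3).
- We prove versions on bounded domains and on $\mathbb R^d$, which were anticipated in [2] (Proposition 4.1).

The first item does not depend on the other three.

### Related works

The only earlier proof we know is the one in [2, Appendices E.1–E.2]. It shows by Grönwall's inequality that the velocity tends to zero along flowlines. It then discards the stable and unstable manifolds of the saddles as null sets, proves that the remaining flowlines converge to nondegenerate extrema, and deduces exponential decay of the Jacobian. General weights are handled by a time change. The conclusion follows by writing the difference of two flowline integrals as the integral of a derivative. We keep this last idea, which is a form of the Liouville identity also used in [8], and we replace all the others.

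The replacement comes from nonsingular ergodic theory. There, summability of the Jacobians along an orbit characterizes the dissipative part in Hopf's decomposition, and it is verified on wandering sets by exchanging a sum with an integral [1, Chapter 1], [4]. Our observation is that the same exchange, with the weight $|\nabla V|^2$, gives everything the zero-variance theorem needs. No result of ergodic theory is used.

The same divergence equation underlies the recent Beckmann transport models [5] and their sequel [6]. These concern targets supported in codimension at least two. The argument of [5] uses that the divergence has a fixed sign away from the target, whereas here $\rho_1-\rho_0$ changes sign. Our decay condition on $\mathbb R^d$ plays the role of the requirement in [5] that no flux be lost at infinity. Finally, the transport map below turns out to be the classical one of Moser [7] and Dacorogna–Moser [3]; see Remark B.1.

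### Notations

Except in Section 4 and Appendix C, $\Omega=[0,1]^d$ is the torus. The functions $\rho_0=e^{-U_0}$ and $\rho_1$ are smooth positive probability densities, so "almost every" means the same for $\rho_0$ and for Lebesgue measure. We write $|\Omega|$ for the volume of $\Omega$ and $\boldsymbol T\#\rho$ for the pushforward of $\rho$ by $\boldsymbol T$. A point $x$ is *regular* if $\nabla V(x)\ne0$ and *critical* otherwise.

## 2. The NEIS estimators

A smooth field $\boldsymbol b$ generates a group of diffeomorphisms $\boldsymbol X_t$ of $\Omega$. These maps and their Jacobians $\mathcal J_t=\det\nabla\boldsymbol X_t>0$ satisfy

$$\partial_t\boldsymbol X_t=\boldsymbol b(\boldsymbol X_t),\qquad \partial_t\mathcal J_t=(\nabla\cdot\boldsymbol b)(\boldsymbol X_t)\,\mathcal J_t,\qquad \boldsymbol X_0(x)=x,\quad \mathcal J_0=1. \tag{1}$$

For $k=0,1$, set

$$f_k(t,x)=\rho_k(\boldsymbol X_t(x))\,\mathcal J_t(x).$$

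The finite-time and infinite-time estimators of [2, 8] are

$$\mathcal A_{t_-,t_+}(x)=\int_{t_-}^{t_+}\frac{\mathcal Z_1 f_1(t,x)}{\int_{t-t_+}^{t-t_-}f_0(s,x)\,ds}\,dt,\qquad \mathcal A(x)=\frac{\int_{\mathbb R}\mathcal Z_1f_1(t,x)\,dt}{\int_{\mathbb R}f_0(t,x)\,dt}, \tag{2}$$

where $x$ is drawn from $\rho_0$. They can be evaluated without knowing $\mathcal Z_1$, because $\mathcal Z_1f_1=e^{-U_1(\boldsymbol X_t)}\mathcal J_t$. We need nothing about them beyond these definitions.

## 3. Zero-variance NEIS

Throughout this section, $\mathcal D$ is a smooth positive function, $V$ is a smooth solution of

$$\nabla\cdot(\mathcal D\nabla V)=\rho_1-\rho_0, \tag{3}$$

and $\boldsymbol b=\nabla V$. The additive constant in $V$ plays no role.

**Proposition 3.1 (Zero variance).** *For almost every regular point $x$,*

$$0<\int_{\mathbb R}\rho_0(\boldsymbol X_t(x))\,\mathcal J_t(x)\,dt=\int_{\mathbb R}\rho_1(\boldsymbol X_t(x))\,\mathcal J_t(x)\,dt<\infty, \tag{4}$$

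*and hence $\mathcal A(x)=\mathcal Z_1$. In particular, if $V$ is a Morse function, both conclusions hold for almost every $x\in\Omega$.*

The last sentence is [2, Proposition 3.1]. The proof is in Appendix A.1. Its idea is that $V$ increases at rate $|\nabla V|^2$ along a flowline and can only increase by a bounded amount. Averaged over the starting point, this bound becomes a bound on $\int_{\mathbb R}\mathcal J_t\,dt$.

At a critical point both integrals in (4) diverge, so the ratio $\mathcal A$ is undefined. The finite-time estimator is still defined there, and it gives a statement with no assumption on the critical set.

**Proposition 3.2 (Removal of the Morse assumption).** *For almost every $x\in\Omega$,*

$$\mathcal A_{t_-,t_+}(x)\to\mathcal Z_1\qquad\text{as } t_-\to-\infty,\ t_+\to\infty .$$

See Appendix A.2 for the proof. For non-Morse $V$, the result in [2, Appendix E.3] is that an approximating field has arbitrarily small variance. Proposition 3.2 shows that no approximation is needed.

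The proof in [2] also checks that the flowline integrals are continuous on an open set of full measure. That property is not part of the theorem. It serves to make $\boldsymbol b$ admissible for the infinite-time scheme, and we neither use nor reprove it. Unbiasedness and the passage to infinite time follow directly from the two propositions above.

### Connection to transport maps

Stopping each flowline at a suitable time carries $\rho_0$ to $\rho_1$.

**Proposition 3.3 (A smooth transport map).** *For every $x\in\Omega$ there is a unique $\varkappa(x)<0$ such that*

$$\int_{\varkappa(x)}^0f_1(s,x)\,ds=\mathcal D(x). \tag{5}$$

*The function $\varkappa$ is smooth on $\Omega$ and satisfies*

$$\int_{-\infty}^0f_0(s,x)\,ds=\int_{-\infty}^{\varkappa(x)}f_1(s,x)\,ds, \tag{6}$$

*with both sides finite at almost every regular point. The map $\boldsymbol T(x)=\boldsymbol X_{\varkappa(x)}(x)$ is a diffeomorphism of $\Omega$, and $\boldsymbol T\#\rho_0=\rho_1$.*

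This is proven in Appendix B. It contains [2, Proposition 3.2], where $\mathcal D=1$, $V$ is Morse, and $\varkappa$ is shown to be $C^1$ on an open set of full measure. There $\varkappa$ is defined by (6), and differentiating the improper integrals requires decay estimates for two derivatives of the flow. Equation (5) requires none.

## 4. Beyond the torus

Cao and Vanden-Eijnden expected their theorem to hold on bounded domains and on $\mathbb R^d$. The argument above adapts to both.

**Proposition 4.1 (Other domains).** *Let $\rho_0,\rho_1$ be smooth positive probability densities, let $\mathcal D$ be smooth and positive, and let $\boldsymbol b=\nabla V$ for a smooth solution $V$ of (3). The conclusions of Propositions 3.1 and 3.2 hold in each of the following cases.*

*(i) $\Omega\subset\mathbb R^d$ is bounded with smooth boundary, the functions $\rho_0,\rho_1,\mathcal D,V$ are smooth on $\overline\Omega$, and the normal derivative of $V$ vanishes on $\partial\Omega$.*

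*(ii) $\Omega=\mathbb R^d$, $\nabla\boldsymbol b$ is bounded, and*

$$\int_{\mathbb R^d}\frac{\mathcal D(x)\,|\boldsymbol b(x)|}{1+|x|}\,dx<\infty. \tag{7}$$

The proof is in Appendix C. We also check there that case (ii) covers the explicit fields for Gaussian mixtures computed in [2, Appendix E.4].

## 5. Conclusion and outlook

Zero variance rests on two separate facts. The gradient structure makes the Jacobian integrable in time at almost every regular point, and the Poisson equation makes $f_1-f_0$ a time derivative. The Morse condition serves only to make the critical set negligible. Our argument gives no rate in Proposition 3.2, and it would be useful to know which assumptions on $V$ control the variance at finite times.

## Appendix A. Proofs of Propositions 3.1 and 3.2

### A.1. Proof of Proposition 3.1

**Step 1: The Jacobian is integrable in time.** Use Tonelli's theorem and, for each fixed $t$, substitute $y=\boldsymbol X_t(x)$, $dy=\mathcal J_t(x)\,dx$. This gives

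$$\int_\Omega|\nabla V(x)|^2\int_{\mathbb R}\mathcal J_t(x)\,dt\,dx=\int_\Omega\int_{\mathbb R}|\nabla V(\boldsymbol X_{-t}(y))|^2\,dt\,dy\le|\Omega|\,(\sup V-\inf V), \tag{8}$$

where the inequality holds because $|\nabla V(\boldsymbol X_{-t}(y))|^2=-\frac{d}{dt}V(\boldsymbol X_{-t}(y))$. Hence $\int_{\mathbb R}\mathcal J_t(x)\,dt<\infty$ for almost every regular $x$.

**Step 2: The two integrals agree.** Let $g(t,x)=\mathcal D(\boldsymbol X_t(x))\,\mathcal J_t(x)$. By (1) and (3),

$$\partial_tg=(\nabla\mathcal D\cdot\boldsymbol b+\mathcal D\,\nabla\cdot\boldsymbol b)(\boldsymbol X_t)\,\mathcal J_t=f_1-f_0. \tag{9}$$

Fix $x$ with $\int_{\mathbb R}\mathcal J_t(x)\,dt<\infty$. Since $\rho_0,\rho_1,\mathcal D$ are bounded, the positive functions $f_0,f_1,g$ are integrable in $t$. By (9), $g$ has limits as $t\to\pm\infty$, and these limits are zero because $g$ is integrable. Integrating (9) over $\mathbb R$ gives (4), and (2) then gives $\mathcal A(x)=\mathcal Z_1$.

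If $V$ is Morse, its critical points are isolated, so almost every point is regular. $\square$

### A.2. Proof of Proposition 3.2

*Regular points.* Fix $x$ satisfying (4), and let $t_+-t_-\ge2$. For $t\in[t_-,t_+]$, the interval $[t-t_+,t-t_-]$ contains $0$ and has length at least $2$, so it contains $[-1,0]$ or $[0,1]$. The denominator in $\mathcal A_{t_-,t_+}(x)$ is therefore bounded below by a positive constant depending only on $x$. For each fixed $t$, it tends to $\int_{\mathbb R}f_0(s,x)\,ds$. Since $f_1(\cdot,x)$ is integrable, dominated convergence gives $\mathcal A_{t_-,t_+}(x)\to\mathcal A(x)=\mathcal Z_1$.

*Critical points.* A critical point with $\Delta V\neq0$ belongs to one of the $d$ sets $\{\partial_iV=0,\ \partial_i^2V\ne0\}$. Each is a smooth hypersurface by the implicit function theorem, and so has measure zero. Thus $\Delta V(x)=0$ at almost every critical point $x$. At such a point, (1) gives $\boldsymbol X_t(x)=x$ and $\mathcal J_t(x)=1$, while (3) gives $\rho_1(x)=\rho_0(x)$. Hence $\mathcal A_{t_-,t_+}(x)=\mathcal Z_1$ for all $t_-<t_+$. $\square$

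## Appendix B. Proof of Proposition 3.3

**Step 1: Construction of $\varkappa$.** If $\int_{-\infty}^0\mathcal J_s(x)\,ds<\infty$, then $g(t,x)\to0$ as $t\to-\infty$, as in Appendix A.1. Integrating (9) over $(-\infty,0]$ gives

$$\int_{-\infty}^0f_1(s,x)\,ds=\mathcal D(x)+\int_{-\infty}^0f_0(s,x)\,ds. \tag{10}$$

For all other $x$, both integrals in (10) are infinite, because the densities are bounded below. In either case the left side exceeds $\mathcal D(x)$. Since $f_1$ is smooth and positive, (5) has a unique solution $\varkappa(x)<0$, which is smooth by the implicit function theorem. Subtracting (5) from (10) gives (6). The finiteness claim follows from (4).

**Step 2: The pushforward.** The group property gives $f_1(s,\boldsymbol X_t(x))\,\mathcal J_t(x)=f_1(s+t,x)$. Evaluating (5) at $\boldsymbol X_t(x)$ and multiplying by $\mathcal J_t(x)$, we get

$$\int_{t+\varkappa(\boldsymbol X_t(x))}^{t}f_1(s,x)\,ds=g(t,x).$$

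Differentiating at $t=0$ and using (9) yields

$$\rho_1(\boldsymbol T(x))\,\mathcal J_{\varkappa(x)}(x)\,\big(1+\boldsymbol b(x)\cdot\nabla\varkappa(x)\big)=\rho_0(x). \tag{11}$$

We identify the determinant as in [2, Appendix G.1]. Since $\boldsymbol b(\boldsymbol X_t(x))=\nabla\boldsymbol X_t(x)\,\boldsymbol b(x)$, the chain rule gives

$$\nabla\boldsymbol T(x)=\nabla\boldsymbol X_t(x)\big|_{t=\varkappa(x)}\,\big(I+\boldsymbol b(x)\,\nabla\varkappa(x)^{\top}\big).$$

So (11) says that $\rho_1(\boldsymbol T)\det\nabla\boldsymbol T=\rho_0$. In particular, $\boldsymbol T$ is a local diffeomorphism of the compact connected manifold $\Omega$, and hence a covering with a finite number $n$ of sheets. Integrating the identity gives $n\int\rho_1=\int\rho_0$, so $n=1$. Thus $\boldsymbol T$ is a diffeomorphism and $\boldsymbol T\#\rho_0=\rho_1$. $\square$

**Remark B.1.** The construction of [3, 7] takes the time-one map of the field $-\mathcal D\boldsymbol b/((1-\tau)\rho_0+\tau\rho_1)$, $0\le\tau\le1$. Its trajectory from $x$ is $\boldsymbol X_{\sigma(\tau)}(x)$, where $\sigma(0)=0$ and $\sigma'=-g/(f_0+\tau\partial_tg)$, evaluated at $(\sigma,x)$. Hence $\int_0^\sigma f_0(s,x)\,ds+\tau g(\sigma,x)$ is identically zero. At $\tau=1$, (9) turns this into (5), so that map is $\boldsymbol T$.

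## Appendix C. Proof of Proposition 4.1 and an example

### C.1. Proof of Proposition 4.1

In both cases the flow exists for all times and consists of diffeomorphisms of $\Omega$. Appendix A.2 does not use compactness, so it suffices to prove (4) at almost every regular point. In case (i), the functions $V,\mathcal D,\rho_0,\rho_1$ are bounded and $|\Omega|<\infty$, so Appendix A.1 applies unchanged.

In case (ii), set

$$h=\rho_0+\rho_1+\frac{\mathcal D\,|\boldsymbol b|}{1+|x|},\qquad \phi=\frac{|\nabla V|^2}{1+V^2}.$$

The function $h$ is integrable by (7), and $\phi$ is the derivative of $\arctan V$ along the flow. The substitution used in (8) gives

$$\int\phi(x)\int_{\mathbb R}h(\boldsymbol X_t(x))\,\mathcal J_t(x)\,dt\,dx=\int h(y)\int_{\mathbb R}\phi(\boldsymbol X_{-t}(y))\,dt\,dy\le\pi\int h<\infty.$$

Thus, for almost every regular $x$, the function $h(\boldsymbol X_t)\mathcal J_t=(h/\mathcal D)(\boldsymbol X_t)\,g$ is integrable in $t$. Fix such an $x$. Then $f_0$ and $f_1$ are integrable, so $g$ has limits at $\pm\infty$ by (9).

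Suppose that the limit at $+\infty$ is positive. Then

$$\int_0^\infty(h/\mathcal D)(\boldsymbol X_t(x))\,dt<\infty. \tag{12}$$

The integrand dominates $|\partial_t\boldsymbol X_t|/(1+|\boldsymbol X_t|)$, so $\log(1+|\boldsymbol X_t|)$ stays bounded for $t\ge0$. The continuous positive function $h/\mathcal D$ is then bounded away from zero along the forward flowline, which contradicts (12). The same argument applies at $-\infty$. Both limits therefore vanish, and integrating (9) gives (4). $\square$

### C.2. Example: Gaussian mixtures

Let $\gamma_\sigma$ be the centered Gaussian density with covariance $\sigma^2I$. Take $\mathcal D=1$, $\rho_0=\gamma_1$, and $\rho_1=\sum_{i=1}^n\omega_i\gamma_{\sigma_i}(\cdot-\mu_i)$, with positive weights summing to one. Define

$$E_\sigma(x)=x\int_0^1s^{d-1}\gamma_\sigma(sx)\,ds.$$

This field is smooth and radial, hence a gradient, and its derivative is bounded. Its divergence is $\int_0^1\partial_s\big(s^d\gamma_\sigma(sx)\big)\,ds=\gamma_\sigma(x)$. The field of [2, Appendix E.4] is

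$$\boldsymbol b(x)=\sum_{i=1}^n\omega_iE_{\sigma_i}(x-\mu_i)-E_1(x).$$

As $|x|\to\infty$, $E_\sigma(x)$ differs from $K(x)=x/(|S^{d-1}|\,|x|^d)$ by a term that decays faster than any power. Also $K(x-\mu_i)-K(x)=O(|x|^{-d})$. Since the weights sum to one, $\boldsymbol b(x)=O(|x|^{-d})$. Thus (7) holds and Proposition 4.1(ii) applies.
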